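# Momentum-Space Landau Levels at Arbitrary Magnetic Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonic trap splits a flat band with uniform Berry curvature into momentum-space Landau levels. We prove that these levels need neither a Brillouin zone nor an assumption of flatness. For any real flux and any short-range hopping, a dilute band with a coprime gap label has exponentially uniform energy, non-Abelian curvature and quantum metric. From this we obtain the low-energy spectrum of the full trapped Hamiltonian, including band mixing, with an error bound. Near every rational flux $p/q$, the trapped Harper-Hofstadter model has ladders of $q$-fold multiplets. At a topologically generic flux, ladders of unbounded multiplicity appear as the trap is opened.

---

A particle in the $n$th band of a lattice, held in a trap $\kappa\mathbf r^2/2$, is commonly described by

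$$\tilde{\mathcal H}=E_n(\mathbf p)+\frac\kappa2\big(i\nabla_{\mathbf p}+\boldsymbol{\mathcal A}_n(\mathbf p)\big)^2,\tag{1}$$

where $\boldsymbol{\mathcal A}_n$ is the Berry connection. Price, Ozawa and Carusotto [1] read this as a magnetic Hamiltonian on the Brillouin torus. For the Harper-Hofstadter model at flux $\alpha=1/q\ll1$ they found the ladders

$$\mathcal E_{n,\beta}=E_n+\kappa|\Omega_n|\left(\beta+\tfrac12\right),\qquad\beta=0,1,\dots,\tag{2}$$

with Berry curvature $\Omega_n$ and a degeneracy set by the Chern number. Flat dispersion, uniform curvature and the absence of band mixing entered as approximations. They left open the other values of $\alpha$, where a band breaks into subbands and the connection is non-Abelian.

Later work treated dispersive bands [2] and added the energy shift due to the quantum metric [3,4]. Degenerate ladders for higher Chern numbers were found for a projected trap at special rational fluxes [5]. Without a trap, exponentially small bandwidths near rational flux are known rigorously for the Harper operator [6], and exponentially uniform curvature was found by WKB and numerical methods along rational sequences [7,8]. At irrational flux, connections of constant curvature exist [9], but that theory does not say how close the physical connection is to one. To our knowledge, no error bound for (2) is available, even at $\alpha=1/q$.

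In this Letter we remove the restriction on the flux and control all three approximations. Uniformity follows from magnetic translation symmetry and the gap label, for arbitrary hopping. Band mixing changes the ladder spacing, and this change must be kept wherever two ladders overlap.

*Bands without a Brillouin zone.*— Consider $\mathbb Z^2$ with finitely many states per site and any real flux $\alpha$. Define

$$T_m|x\rangle=e^{i\pi\alpha\,m\wedge x}|x+m\rangle,\qquad m\wedge x=m_1x_2-m_2x_1 .$$

Let $\mathfrak A_\alpha$ be the algebra of operators $a=\sum_m a_mT_m$ whose matrix coefficients decay faster than any power. It is closed under holomorphic functional calculus. The trace per site is $\tau(a)=\operatorname{tr}a_0$. Momentum derivatives are replaced by $\partial_ja=i[r_j,a]$, with $\mathbf r$ measured from the arbitrary trap centre. We say that $a$ has *range* $\xi$ and *size* $M$ if

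$$\|\partial^\nu a\|\le M\,|\nu|!\,\xi^{|\nu|}\quad\text{for every multi-index }\nu .$$

A *band* is a nonzero orthogonal projector $P\in\mathfrak A_\alpha$. It may contain many subbands, or a Cantor spectrum. Its density is $\rho=\tau(P)$, and band averages are $\langle a\rangle=\tau(Pa)/\rho$. The projected positions $X_j=Pr_jP$ satisfy

$$[X_1,X_2]=iF,\qquad P\mathbf r^2P=\mathbf X^2+g,$$

where $F=iP[\partial_1P,\partial_2P]$ is the non-Abelian curvature and $g=P\sum_j(\partial_jP)^2$ is the trace of the quantum metric.

We use two standard facts [9–11]:

* The Chern number $\mathcal C=2\pi\tau(F)$ and the number $s=\rho-\mathcal C\alpha$ are integers.
* If $\varphi$ is the polar angle of $\mathbf r$, then $Pe^{i\varphi}P$ is Fredholm on the band, with index $\pm\mathcal C$.

We call the band *primitive* if $\mathcal C\ne0$ and $\gcd(s,\mathcal C)=1$. Its mean curvature is $\Omega=\langle F\rangle=\mathcal C/2\pi\rho$.

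*Uniform magnetism in momentum space.*— Our first result concerns bands that are dilute, meaning $\rho\xi\ll1$. It makes no reference to a Hamiltonian.

**Theorem 1.** *There are absolute constants $K,c>0$ with the following property. Let $P$ be a primitive band of range $\xi$ and size 1, with $\rho\xi\le c$. Put $\eta=e^{-c/(\rho\xi)}$.*

*(a) Every $a\in\mathfrak A_\alpha$ of range $\xi$ and size $M$ satisfies*
$$\|PaP-\langle a\rangle P\|\le KM\eta .$$

*(b) There are operators $R_1,R_2$ on the band, unitarily equivalent to exactly $|\mathcal C|$ copies of the canonical pair $[R_1,R_2]=i\Omega$, such that $\|X_j-R_j\|\le K\xi\eta$.*

*(c) For each $\theta\in\mathbb R^2$ there is a scalar form factor $u(\theta)$ such that*
$$\|Pe^{i\theta\cdot\mathbf r}P-u(\theta)e^{i\theta\cdot\mathbf R}\|\le Ke^{K\xi|\theta|}\eta .$$

Part (a) covers the energy, curvature and metric at once. By (b), $\mathbf R$ is equivalent to $i\nabla_{\mathbf p}+\boldsymbol{\mathcal A}$ in a uniform field $\Omega$ on a torus of area $4\pi^2\rho$. Magnetism on a torus therefore survives at irrational flux. Part (c) extends this description to general smooth potentials, one Fourier component at a time.

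The proof, given in the Supplementary Information, rests on an arithmetic observation. Because $s$ and $\mathcal C$ are coprime, a flux change of at most $\rho^2$ turns $P$ into a single Bloch band. There every projected observable is a scalar function with period at most $2\pi\rho$. This gives a Poincaré inequality at the original flux, which can be iterated.

The exponent in (a) is optimal up to the constant $c$. For a single band at $\alpha=1/q$, the operator $a=e^{-q/\xi}T_{(q,0)}$ has range $\xi$, size 1 and mean zero, while $\|PaP\|=e^{-1/(\rho\xi)}$. Primitivity is also needed: (a) fails if $P$ is the sum of the two lowest Landau bands and $a$ projects onto one of them.

*The spectrum in a harmonic trap.*— We now treat the unprojected Hamiltonian

$$H=H_0+\tfrac12\kappa\mathbf r^2,\qquad H_0=\sum_mh_mT_m=H_0^\dagger,\qquad \mathcal J=\sum_{m\ne0}\|h_m\|e^{|m|}<\infty .$$

Measure energies from the bottom of the spectrum of $H_0$. Suppose that this spectrum begins with clusters $\sigma_0<\dots<\sigma_{N-1}$ contained in $[0,\lambda\Delta]$. They are separated from one another and from the rest by gaps of at least $\Delta$, where $\Delta\le\mathcal J$. Their projectors $P_n$ are assumed primitive, and $P_N=1-\sum_{n<N}P_n$.

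Let $B_j=\sum_{m\ne n}P_mr_jP_n$ be the interband position. Let $w_j$ be the block-off-diagonal solution of $[H_0,w_j]=-B_j$. With averages taken in band $n$, define

$$\bar E_n=\langle H_0\rangle_n,\qquad g_n=\langle g\rangle_n,\qquad\chi_n=\tfrac12\sum_j\langle[w_j,B_j]\rangle_n .$$

The last quantity is the static polarizability. For Bloch bands it is the zone average of $\sum_{m\ne n}|\boldsymbol{\mathcal A}_{nm}|^2/(E_m-E_n)$. Finally, set

$$\xi=\sqrt{\mathcal J/\Delta},\qquad\gamma=\kappa\mathcal J/\Delta^2,\qquad\rho=\max_{n<N}\rho_n,\qquad E_*=\max\sigma_{N-1}+\Delta/2 .$$

**Theorem 2.** *There are $K,c>0$, depending only on $\lambda$, such that the following holds when $\gamma\le c$ and $\rho\xi\le c$. List the eigenvalues of $H$ in increasing order with multiplicity. List in the same way the numbers*

$$\mathcal E_{n,\beta}=\bar E_n+\frac\kappa2g_n+\frac{\kappa|\mathcal C_n|}{2\pi\rho_n}\,(1-\kappa\chi_n)\left(\beta+\tfrac12\right),\qquad n<N,\ \beta\ge0,\tag{3}$$

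*each repeated $|\mathcal C_n|$ times. If the $j$th entry of either list is at most $E_*$, then the two $j$th entries differ by at most*

$$K\Delta\left(\gamma^{3/2}+e^{-c/(\rho\xi)}\right).\tag{4}$$

The theorem accounts for every level below $E_*$, including those at crossings between ladders. Its constants do not depend on the flux or on the hopping amplitudes.

*The Harper-Hofstadter model.*— Take $H_0=-J\sum_{|m|=1}T_m$. We use the known Landau fans of the untrapped model [6,12]:

> Fix a reduced fraction $p/q$ and an integer $N$, and let $\delta=\alpha-p/q\to0$ with $\delta\ne0$. Measured from its minimum, the spectrum begins with clusters lying within $o(|\delta|)$ of $n\omega|\delta|$, for $n=0,\dots,N$, where $\omega>0$ depends on $p/q$. Each cluster has density $q|\delta|$. For $p/q=0$, the unshifted energies are $-4J+4\pi J|\alpha|(n+\frac12)+o(|\alpha|)$.

The density fixes the label $(s,\mathcal C)=\operatorname{sgn}(\delta)(-p,q)$ at irrational $\alpha$. The same label holds at rational $\alpha$, since labels are locally constant in the flux. These bands are therefore primitive. We may take $\Delta=\omega|\delta|/2$ and $\lambda=2N$, so that $\rho\xi$ is of order $|\delta|^{1/2}$ and $\gamma$ is of order $\kappa/J\delta^2$. Dividing (4) by the ladder spacing gives the following.

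**Corollary 1.** *For every real $\alpha\ne p/q$ close enough to $p/q$, and for small $\gamma$, the trapped spectrum below $E_*$ consists of the ladders (3), with multiplicity $q$ and spacing*

$$\frac{\kappa\,(1-\kappa\chi_n)}{2\pi|\alpha-p/q|}.$$

*In units of this spacing, the error in each level is at most $K\big(\gamma^{1/2}+\gamma^{-1}e^{-c/\sqrt{|\delta|}}\big)$. The constants depend on $p/q$ and $N$.*

The error is a small fraction of the spacing throughout the window $e^{-c/\sqrt{|\delta|}}\ll\gamma\ll1$. The case $p/q=0$ covers all small fluxes, rational or irrational, and settles the question left open in Ref. [1].

**Corollary 2.** *There is a dense $G_\delta$ set of fluxes with the following property. For infinitely many continued-fraction convergents $p/q$ of $\alpha$, at trap strength $\kappa=J|\alpha-p/q|^3$, the lowest $q^2$ eigenvalues form $q$ multiplets of $q$ levels. Each multiplet is narrower than $1/q$ of the ladder spacing.*

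Indeed, for this $\kappa$ the parameter $\gamma$ is of order $|\delta|$. Corollary 1 then gives the claim on a punctured interval $0<|\alpha-p/q|<\delta_{p/q}$. Shrink it so that $\delta_{p/q}<1/2q^2$, which makes $p/q$ a convergent. For every $Q$, the union of these intervals over $q\ge Q$ is open and dense. The intersection over $Q$ is the required set.

*Comparison with published numerics.*— As $\alpha\to0^+$, with $\Omega=1/2\pi\alpha$ and $\omega_c=4\pi J\alpha$, the coefficients take their continuum Fock-Darwin values (Supplementary Information):

$$g_n=(2n+1)\,\Omega\,[1+o(1)],\qquad\chi_n=\frac{\Omega}{\omega_c}\,[1+o(1)].\tag{5}$$

Solving $\mathcal E_{0,\beta}=\mathcal E_{1,0}$ for small $\alpha$ and $\gamma$ shows that the second ladder begins at

$$\beta=\frac{\bar E_1-\bar E_0}{\kappa\Omega}+2+o(1).$$

Equation (2) misses the constant 2, however small $\gamma$ is. One unit comes from the metric shift of Refs. [3,4], and the other from the polarizability. The supplement of Ref. [1] reports 31 states below the second ladder at $\alpha=1/11$ and $\kappa=0.02J$, where (2) predicts 29. This is the offset found here.

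*Range of validity.*— Our constants are not optimized and do not certify (4) at $\alpha=1/11$, so the comparison above is a consistency check. Bands that are not dilute lie outside the theorems. For the Harper-Hofstadter bandwidth alone, tunnelling analysis gives the stronger bound $e^{-c/|\delta|}$ [6].

*Summary.*— We have shown that every dilute primitive band realizes uniform magnetism on a torus to exponential accuracy, at any flux. In a harmonic trap, the full low-energy spectrum is given by (3), with multiplicities equal to the absolute Chern numbers. For the Harper-Hofstadter model, the spacing and multiplicity of these ladders are set by the rational approximations of the flux.

---

# Supplementary Information

Write $|a|_1=\|\partial_1a\|+\|\partial_2a\|$. The constants $K$ and $c$ may change from line to line.

## A. Changing the Flux

Define $\Phi_t:\mathfrak A_\alpha\to\mathfrak A_{\alpha+t}$ by

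$$\Phi_t(a)=\sum_me^{-\pi|t||m|^2/2}\,a_mT_m^{(\alpha+t)} .$$

Comparing nearby fluxes through an auxiliary canonical pair is a known device [13]. We need it in the following form.

**Lemma 1.** *The map $\Phi_t$ is unital, positive and contractive, and it commutes with $\partial_j$. Moreover,*

$$\|\Phi_t(ab)-\Phi_t(a)\Phi_t(b)\|\le\pi|t|\,|a|_1|b|_1,\tag{S1}$$

$$\|a\|\le\|\Phi_t(a)\|+2\sqrt{|t|}\,|a|_1.\tag{S2}$$

*Proof.* Let $\mathsf c$ be the annihilation operator of an auxiliary oscillator. Put

$$D_m=\exp(z_m\mathsf c^\dagger-\bar z_m\mathsf c),\qquad z_m=\sqrt{\pi|t|}\,(m_1+i\operatorname{sgn}(t)\,m_2),$$

so that $D_mD_n=e^{-i\pi t\,m\wedge n}D_{m+n}$. Conjugation by the unitary $\sum_x|x\rangle\langle x|\otimes D_x$ sends $a\otimes1$ to

$$\hat a=\sum_ma_mT_m^{(\alpha+t)}\otimes D_m .$$

We have $\Phi_t(a)=\langle0|\hat a|0\rangle$, which gives the first assertions.

Since $[\mathsf c,D_m]=z_mD_m$, we have $\|\mathsf c\,\hat a|0\rangle\|\le\sqrt{\pi|t|}\,|a|_1$. The difference in (S1) equals $\langle0|\hat a\,(1-|0\rangle\langle0|)\,\hat b|0\rangle$. The inequality $1-|0\rangle\langle0|\le\mathsf c^\dagger\mathsf c$ now proves (S1).

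Finally, $\Phi_{-t}\Phi_t(a)$ is the average of $e^{i\theta\cdot\mathbf r}ae^{-i\theta\cdot\mathbf r}$ over independent centred Gaussians $\theta_j$ of variance $2\pi|t|$. The mean of $|\theta_j|$ is $2\sqrt{|t|}$, so $\|a-\Phi_{-t}\Phi_t(a)\|\le2\sqrt{|t|}\,|a|_1$. Contractivity of $\Phi_{-t}$ gives (S2). ∎

## B. A Poincaré Inequality on a Primitive Band

For $b=PbP$, the covariant derivative is

$$\nabla_jb=i[X_j,b]=P(\partial_jb)P=\partial_jb-(\partial_jP)b-b\,\partial_jP.\tag{S3}$$

Because $P(\partial_jP)P=0$, it satisfies $\tau(\nabla_jb)=0$.

**Lemma 2.** *Let $P$ be primitive, with $\epsilon=\rho|P|_1\le1/140$. If $b\in P\mathfrak A_\alpha P$ and $\tau(b)=0$, then*

$$\|b\|\le24\rho\,\big(\|\nabla_1b\|+\|\nabla_2b\|\big).\tag{S4}$$

*Proof. Choice of flux.* Since $\gcd(s,\mathcal C)=1$, there are integers $p',q'$ with

$$sq'+\mathcal Cp'=1,\qquad1/\rho\le q'<1/\rho+|\mathcal C| .$$

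They are coprime. The shift $t'=p'/q'-\alpha$ satisfies $\mathcal Ct'=1/q'-\rho$, so $|t'|\le\rho/q'\le\rho^2$.

*Transport of the band.* For $|t|\le\rho^2$, put $e_t=\Phi_t(P)$. Then $0\le e_t\le1$, and (S1) gives $\|e_t-e_t^2\|\le\pi\epsilon^2$. The spectrum of $e_t$ is therefore within $2\pi\epsilon^2$ of $\{0,1\}$. Its Riesz projector $P_t$ for the circle $|z-1|=1/2$ satisfies

$$\|P_t-e_t\|\le2\pi\epsilon^2,\qquad\|\partial_jP_t\|\le3\|\partial_jP\| .$$

Polynomials in $e_t$ approximate $P_t$ together with its first derivatives, uniformly in $t$. The trace of any finite product of factors $e_t$ and $\partial_je_t$ is continuous in $t$. Hence the integer labels of $P_t$ are continuous, and so constant. In particular, $P'=P_{t'}$ has density $s+\mathcal Cp'/q'=1/q'$.

*The single-band estimate.* At flux $p'/q'$, Bloch's theorem represents $T_m$ as $e^{ik\cdot m}$ times a $q'\times q'$ clock-and-shift matrix. That matrix is traceless unless $m\in q'\mathbb Z^2$. So for any element $a$, the function $\operatorname{tr}a(k)$ has period $2\pi/q'$ in both directions and mean $q'\tau(a)$. Also $\|a\|=\max_k\|a(k)\|$ and $\partial_j=\partial/\partial k_j$.

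It follows that $P'(k)$ has rank one. With $b'=\Phi_{t'}(b)$, we get $P'b'P'=fP'$ for the scalar function $f(k)=\operatorname{tr}P'(k)b'(k)$. Since $\partial_jP'(k)$ has rank at most two,

$$|\partial_jf|\le\|\partial_jb\|+6\|\partial_jP\|\,\|b\| .$$

Put $z=f(0)$, so that $|z|\le\|b\|$. Periodicity and $\pi/q'\le\pi\rho$ give

$$\|P'b'P'-zP'\|\le\pi\rho|b|_1+6\pi\epsilon\|b\| .$$

*Return to the original flux.* Applying (S1) to $b=Pb=bP$ gives

$$\|b'-P'b'P'\|\le2\pi\epsilon\rho|b|_1+4\pi\epsilon^2\|b\| .$$

Combining the last two bounds with $\|P'-e_{t'}\|\le2\pi\epsilon^2$,

$$\|\Phi_{t'}(b-zP)\|\le(\pi+2\pi\epsilon)\rho|b|_1+6\pi(\epsilon+\epsilon^2)\|b\| .$$

Now (S2), followed by (S3), yields

$$\|b-zP\|\le6\rho|b|_1+22\epsilon\|b\|\le6\rho\sum_j\|\nabla_jb\|+34\epsilon\|b\| .$$

Since $\tau(b)=0$, we have $|z|=|\langle b-zP\rangle|\le\|b-zP\|$, and so $\|b\|\le2\|b-zP\|$. As $68\epsilon\le1/2$, the inequality (S4) follows. ∎

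## C. Proof of Theorem 1

### Uniformity of observables

For a power series $f(x)$ with nonnegative coefficients, write $a\prec f$ if $\|\partial^\nu a\|\le\xi^{|\nu|}f^{(|\nu|)}(0)$ for all $\nu$. By the Leibniz rule, majorants multiply. If $a\prec f$, then $\partial_ja\prec\xi f'$, and $a$ has range $2\xi$ and size $f(1/2)$.

By hypothesis, $P\prec(1-x)^{-1}$ and $PaP\prec M(1-x)^{-3}$. By (S3),

$$b\prec(1-x)^{-n}\quad\Longrightarrow\quad\nabla_jb\prec(n+2)\,\xi\,(1-x)^{-n-2}.$$

Any $k\ge1$ covariant derivatives of $PaP$ therefore have norm at most

$$M\xi^k\cdot5\cdot7\cdots(2k+3)\le M(5k\xi)^k .$$

All covariant derivatives are traceless, and $\nabla_jP=0$. We can thus apply (S4) $k$ times:

$$\|PaP-\langle a\rangle P\|\le M\,(240\,k\rho\xi)^k .$$

The choice $k=\lfloor1/(240e\rho\xi)\rfloor$ bounds this by $3Me^{-1/(700\rho\xi)}$, which proves (a).

### The canonical pair

Since $F\prec2\xi^2(1-x)^{-5}$, part (a) at range $2\xi$ shows that $f_0=F-\Omega P$ has norm at most $K\xi^2\eta$. Put $\ell=768\rho$. For small $\rho\xi$ we have $\ell^2\|f_0\|\le1/4$. We remove $f_0$ by iteration.

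Suppose that $Y_j=X_j+A_j$, with self-adjoint $A_j\in P\mathfrak A_\alpha P$ and $\|A_j\|\le1/(192\rho)$. Suppose also that

$$[Y_1,Y_2]=i(\Omega P+f),\qquad\tau(f)=0,\qquad\ell^2\|f\|\le\tfrac14 .$$

Then (S4) holds for $\nabla'_j=i[Y_j,\cdot\,]$, with 48 in place of 24.

The flows $e^{\theta\nabla_j'}b=e^{i\theta Y_j}be^{-i\theta Y_j}$ preserve $P\mathfrak A_\alpha P$, the norm and the trace. To see this, note that $Y_j+(1-P)r_j(1-P)$ differs from $r_j$ by an element of $\mathfrak A_\alpha$. By the Dyson series, its exponential is $e^{i\theta r_j}$ times a unitary in $\mathfrak A_\alpha$. Define

$$\mathcal S_j=\frac1\ell\int_0^\ell e^{\theta\nabla'_j}\,d\theta,\qquad\mathcal I_j=\int_0^\ell\Big(1-\frac\theta\ell\Big)e^{\theta\nabla'_j}\,d\theta .$$

Integration by parts gives $\nabla'_j\mathcal I_j=\mathcal S_j-1$, and $\|\nabla_j'\mathcal S_jb\|\le2\|b\|/\ell$.

Add $a_1=\mathcal I_2f$ to $Y_1$ and $a_2=-\mathcal I_1\mathcal S_2f$ to $Y_2$. Both corrections have norm at most $\ell\|f\|/2$. The new curvature defect is the traceless element

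$$f_{\rm new}=f+\nabla'_2a_1-\nabla'_1a_2-i[a_1,a_2]=\mathcal S_1\mathcal S_2f-i[a_1,a_2].$$

Integrating the commutation relation gives

$$\|e^{-i\theta Y_1}Y_2e^{i\theta Y_1}-Y_2-\Omega\theta\|\le|\theta|\,\|f\| .\tag{S5}$$

Hence $\|\nabla_2'\mathcal S_1\mathcal S_2f\|\le2\|f\|/\ell+\ell\|f\|^2$. The Poincaré inequality now yields

$$\|f_{\rm new}\|\le48\rho\Big(\frac{4\|f\|}\ell+\ell\|f\|^2\Big)+\frac{\ell^2\|f\|^2}2\le\frac{\|f\|}2 .$$

Starting from $A_j=0$, the corrections sum to at most $\ell\|f_0\|\le1/(192\rho)$, so the step can be repeated indefinitely. The limits $R_j$ are self-adjoint, and $\|R_j-X_j\|\le\ell\|f_0\|\le K\xi\eta$. By (S5), their exponentials obey the Weyl relations. The Stone–von Neumann theorem identifies $\mathbf R$ with some number $d$ of copies of the canonical pair.

To find $d$, regard $R_1+iR_2$ as a map from $P\operatorname{Dom}|\mathbf r|$ into the band. It differs from

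$$\big(Pe^{i\varphi}P\big)\big(P\sqrt{1+\mathbf r^2}\,P\big)$$

by a bounded operator, which is compact on that domain. The second factor is invertible, so $R_1+iR_2$ is Fredholm with index $\pm\mathcal C$. It also consists of $d$ copies of a creation or annihilation operator. Hence $d=|\mathcal C|$, which proves (b).

### Form factors

Let $B_j=-i[\partial_jP,P]\prec2\xi(1-x)^{-3}$. The operator $r_j-B_j$ commutes with $P$ and restricts to $X_j$. Thus

$$Pe^{i\theta\cdot\mathbf r}P=PU_\theta P\,e^{i\theta\cdot\mathbf X},\qquad U_\theta=e^{i\theta\cdot\mathbf r}e^{-i\theta\cdot(\mathbf r-\mathbf B)} .$$

The Dyson series gives $U_\theta\in\mathfrak A_\alpha$ and $U_\theta\prec\exp[K\xi|\theta|(1-x)^{-3}]$. So $U_\theta$ has range $2\xi$ and size $e^{K\xi|\theta|}$. Parts (a) and (b) then prove (c), with $u(\theta)=\langle U_\theta\rangle$. ∎

## D. Proof of Theorem 2

Measure energy in units of $\Delta$ and length in units of $\xi$. With $h=\sqrt\gamma$ and $\mathbf y=h\mathbf r$,

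$$H=H_0+\tfrac12\mathbf y^2,\qquad[y_j,a]=-ih\,\partial_ja .$$

Repeated Cartesian indices are summed. Note that $N\le\lambda+1$.

### Locality of the bands

Put $\Lambda=(1+H_0)^{1/2}$. Since $\xi\ge1$, the definition of $\mathcal J$ gives $\|\partial^\nu H_0\|\le|\nu|!$ for $|\nu|\ge2$. For first derivatives, Taylor's formula gives

$$0\le e^{\pm ir_j}H_0e^{\mp ir_j}\le H_0\pm\partial_jH_0+1 .$$

Hence $\|\Lambda^{-1}(\partial^\nu H_0)\Lambda^{-1}\|\le|\nu|!$ for every $\nu$.

Call $a$ *regular* if $\|\Lambda(\partial^\nu a)\Lambda\|\le K^{|\nu|+1}|\nu|!$ for all $\nu$. Call it *tame* if the same holds with $\Lambda^{-1}$ in place of $\Lambda$. Regular elements are tame, and both classes are closed under derivatives and under multiplication by regular elements.

The resolvent $G=(z-H_0)^{-1}$ is regular when $|z|\le K$ and $z$ is at distance at least $1/2$ from the spectrum. Indeed, let $G_k=\max_{|\nu|=k}\|\Lambda(\partial^\nu G)\Lambda\|/k!$. Then $G_0\le K$, and differentiating $(z-H_0)G=1$ gives $G_k\le G_0\sum_{l<k}G_l$.

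Contour integration shows that $P_n$ and $H_0P_n$ are regular for $n<N$. So is $B_j=-i\sum_{n\le N}(\partial_jP_n)P_n$.

If $b$ is tame and block-off-diagonal, the off-diagonal solution of $[H_0,w]=b$ is regular. This is because each block of $w$ is, up to sign, the Riesz integral of $P_mGbGP_n$ around one cluster. In particular, the anti-Hermitian $w_j$ are regular, as are the Hermitian elements

$$\chi_{ij}=\tfrac12\big([w_i,B_j]+[w_j,B_i]\big).$$

In lattice units, all these elements have range $K\xi$. Theorem 1 therefore applies to every $P_n$ with $n<N$.

### Removal of band mixing

We use a Schrieffer-Wolff transformation [14]. Let $\mathcal O(h^k)$ denote $h^k$ times a polynomial in $\mathbf y$ and $h$, of bounded degree, with tame coefficients. Moving a factor $y_j$ past a coefficient costs one power of $h$. Subscripts d and o denote block-diagonal and off-diagonal parts.

For $W=\mathbf y^2/2$ we have

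$$W_{\rm o}=\sum_{n\le N}[W,P_n]P_n=hB_jy_j+\mathcal O(h^2).$$

Put $S_1=\frac h2\{y_j,w_j\}_{\rm o}$. Then $[H_0,S_1]=-W_{\rm o}+\mathcal O(h^2)$. Both $[W,S_1]$ and $[W_{\rm o},S_1]$ are $\mathcal O(h^2)$. Therefore

$$Z=W_{\rm o}+[H_0+W_{\rm d},S_1]+\tfrac12[W_{\rm o},S_1]_{\rm o}$$

is Hermitian, off-diagonal and $\mathcal O(h^2)$. Up to $\mathcal O(h^3)$, its coefficients may be taken off-diagonal. Solving the commutator equation for each coefficient and taking the anti-Hermitian part gives $S_2=\mathcal O(h^2)$, with regular coefficients, such that $[H_0,S_2]=-Z+\mathcal O(h^3)$.

Let $S=S_1+S_2$ and $U=1+S+S^2/2$. Then $U^\dagger U=UU^\dagger=1+S^4/4$, and

$$U^\dagger HU=H+[H,S]+\tfrac12[[H,S],S]+\mathcal O(h^3)=H_0+W_{\rm d}+\tfrac12[W_{\rm o},S_1]_{\rm d}+\mathcal O(h^3).$$

Consequently

$$U^\dagger HU=H'+\mathcal O(h^3),\qquad UH'U^\dagger=H+\mathcal O(h^3),\tag{S6}$$

where

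$$H'=H_0+\tfrac12\sum_{n\le N}P_n\,y_i(\delta_{ij}-h^2\chi_{ij})\,y_j\,P_n .$$

### Control of the remainders

Let $L$ be $H+1$ or $H'+1$. Since $\mathbf y^2\le(N+1)\sum_nP_n\mathbf y^2P_n$, for small $h$ we have

$$L\ge c\,(\Lambda^2+\mathbf y^2).\tag{S7}$$

Thus $L$ has discrete spectrum. Its eigenvectors decay faster than any power, because $L^{-1}$ is smooth under conjugation by $e^{i\theta\cdot\mathbf r}$ as a map into $\operatorname{Dom}|\mathbf r|$.

Let $\mathcal V$ be the span of the eigenvectors of $L$ with eigenvalue at most $\lambda+3$. Let $\mu_k$ be the maximum of $\|L^{1/2}y^\nu\psi\|$ over $|\nu|\le k$ and unit vectors $\psi\in\mathcal V$. Then $\mu_0\le K$. For $k\ge1$ and $|\nu|\le k$, (S7) gives $\|y^\nu\psi\|\le K\mu_{k-1}$.

The operator $L-1-H_0-W$ is a polynomial of degree at most two with regular coefficients. So for $|\nu|=k$, the commutator $[L,y^\nu]$ is a sum of terms of two kinds:

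* $b\,y^{\nu'}$, with $b$ tame and $|\nu'|<k$;
* $y^{\nu''}b\,y^{\nu'}$, with $b$ regular, $|\nu''|\le1$ and $|\nu'|\le k$.

Apply $L^{-1/2}$ to $Ly^\nu\psi=y^\nu L\psi+[L,y^\nu]\psi$. Using $L\psi\in\mathcal V$ and (S7), we find $\mu_k\le K_k\mu_{k-1}$.

Every $\mathcal O(h^3)$ term therefore has a quadratic form bounded by $Kh^3$ on $\mathcal V$. Now apply the min-max principle to (S6). As trial spaces for $H$, use $U$ times the low eigenspaces of $H'$. For $H'$, use $U^\dagger$ times those of $H$. This shows that the $j$th eigenvalues of $H$ and $H'$ differ by at most $Kh^3$ whenever either is at most $\lambda+1$.

### Diagonalization of the blocks

Since $H'\ge H_0$, the block $P_N$ has no spectrum below $E_*+1/2$.

For $n<N$, insert $y_jP_n=h(X_j+B_jP_n)$. Up to a quadratic form bounded by $Kh^3(1+h^2\mathbf X^2)$, the block of $H'$ is

$$H_0P_n+\frac{h^2}2g+\frac{h^2}2X_i(\delta_{ij}-h^2\chi_{ij})X_j .$$

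By Theorem 1(a), we may replace $H_0P_n$, $g$ and $P_n\chi_{ij}P_n$ by their averages. By Theorem 1(b), we may replace $\mathbf X$ by $\mathbf R$. The result is

$$H''_n=\bar E_n+\frac{h^2}2g_n+\frac{h^2}2R_i\big(\delta_{ij}-h^2\langle\chi_{ij}\rangle_n\big)R_j .$$

The total error is bounded, as a form, by $K(h^3+\eta)(1+H_n'')$, where $\eta=e^{-c/(\rho\xi)}$.

The last term of $H_n''$ consists of $|\mathcal C_n|$ copies of a harmonic oscillator with frequency

$$h^2|\Omega_n|\sqrt{\det\big(\delta_{ij}-h^2\langle\chi_{ij}\rangle_n\big)}=h^2|\Omega_n|\,\big[1-h^2\chi_n+O(h^4)\big].$$

A final use of min-max, and a return to the original units, gives (3) and (4). ∎

## E. The Coefficients at Small Flux

Let $\alpha\to0^+$, fix $n$, and take $N\ge n+2$. The values of $g_n$ and $\chi_n$ do not depend on $N$. Write $T_1,T_2$ for the two unit hops and $v_j=\partial_jH_0=-iJ(T_j-T_j^\dagger)$. The relation $T_1T_2=e^{2\pi i\alpha}T_2T_1$ gives

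$$[H_0,v_1]=iJ\tan(\pi\alpha)\{v_2,T_1+T_1^\dagger\},\qquad[H_0,v_2]=-iJ\tan(\pi\alpha)\{v_1,T_2+T_2^\dagger\}.$$

We have $T_j+T_j^\dagger=2-|1-T_j|^2$. The operator $J\sum_j|1-T_j|^2$ differs from the shifted $H_0$ by a constant of order $J\alpha$, so $\|(1-T_j)\Lambda^{-1}\|\le K\sqrt\alpha$. In the units of Section D, $v_+=v_1+iv_2$ therefore satisfies

$$\big\|\Lambda^{-1}\big([H_0,v_+]-\omega_cv_+\big)\Lambda^{-1}\big\|\le K\sqrt\alpha .$$

Consider the blocks that have $n$ as one index. The clusters have spacing $\omega_c+o(1)$ and width $o(1)$. Inverting $[H_0,\cdot\,]-\omega_c$ by contour integrals shows that these blocks of $v_+$ are $o(1)$ unless they raise the band index by one. The same holds for $B_+=B_1+iB_2$, since $[H_0,B_+]=i(v_+)_{\rm o}$. On these blocks, $w_1+iw_2=-B_+/\omega_c+o(1)$.

Put $b_n=\tau(P_nB_+^\dagger P_{n+1}B_+)/\alpha$ and $b_{-1}=0$. All the bands have density $\alpha$ and mean curvature $\Omega$, so

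$$g_n+\Omega=\langle B_+^\dagger B_+\rangle_n=b_n+o(1),\qquad g_n-\Omega=\langle B_+B_+^\dagger\rangle_n=b_{n-1}+o(1).$$

Induction on $n$ gives $g_n=(2n+1)\Omega+o(1)$. Also

$$\chi_n=\frac{\langle[B_+^\dagger,B_+]\rangle_n}{2\omega_c}+o(1)=\frac\Omega{\omega_c}+o(1).$$

Since $\Omega$ and $\omega_c$ are of order one in these units, this proves (5). ∎
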